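\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,hyperref}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rb}{\overline{\rho}}

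\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{rem}{Remark}

\title{On the Galatius-Venkatesh homomorphism and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tilouine and Urban compare the fundamental group of a derived deformation ring
for $\GL(N)$ over a CM field with the dual adjoint Selmer group. Their main
theorem states that the comparison map is injective, gives the corank of its
source, and identifies its cokernel with a Tate-Shafarevich group of known
Fitting ideal. We give a short proof, under the same assumptions, of all these
assertions except injectivity. The same proof computes the kernel, and shows
that the map is injective if and only if the Hecke algebra is a complete
intersection. We then show that this condition cannot be removed: granting the
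Calegari-Geraghty conjectures, which the theorem itself assumes, injectivity
fails for some base changes of a level one eigenform of weight $24$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a CM field $F$ of degree $2d_0$ and a cohomological cuspidal representation
$\pi$ of $\GL_N$ over $F$, of weight $\lambda$ and level $U_0(\mathfrak n)$. It
contributes to the cohomology of the locally symmetric space $X$ of this level
in a range of degrees $[q_m,q_s]$ of length $\ell_0=Nd_0-1$. Fix an odd prime
$p$ prime to $\mathfrak n$ and a large enough $p$-adic field $K$, with integers
$\cO$, uniformizer $\varpi$ and residue field $k$. We write $\rH^\bullet_\m$ for
the localization of $\rH^\bullet(X,V_\lambda(\cO))$ at the maximal ideal attached
to $\pi$, and $\bbT$ for the Hecke algebra acting faithfully on it. This finite
$\cO$-algebra is allowed to have torsion. Let $\theta_\pi\colon\bbT\to\cO$ be
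the eigensystem of $\pi$, let $\p=\Ker\theta_\pi$, and let $\rho_\pi$ be the
Galois representation of $\pi$.

Following \cite{TU}, we denote by $(\cH)$ the conjunction of the assumptions
below.

\medskip
$(REI)$ The group $\rb_\pi(G_{F(\zeta_p)})$ is enormous.

\medskip
$(MIN)$ The ideal $\mathfrak n$ is squarefree, and $\rb_\pi(I_v)$ contains a
regular unipotent element for each $v\mid\mathfrak n$.

\medskip
$(FL)$ or $(ORD_\pi)+(DIST)$ Either $p>N$ is unramified in $F$ and
$\lambda_{\tau,1}-\lambda_{\tau,N}<p-N$ for all $\tau$; or $p$ splits in an
imaginary quadratic subfield of $F$, and $\pi$ is unramified, ordinary and
residually distinguished above $p$.

\medskip
$(CG)$ The conjectures of Calegari and Geraghty \cite{CG18}, called
$(\Gal_Q)$, $(LLC_Q)$ and $(Van_{\m_Q})$ in \cite{TU}, hold at all Taylor-Wiles
levels. That is, the Hecke algebras carry Galois representations with the
expected local properties, and the localized cohomology modulo $\varpi$ vanishes
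outside $[q_m,q_s]$.

\medskip
Let $\cR$ be the derived ring of minimal deformations of $\rb_\pi$ which are
Fontaine-Laffaille, resp.\ ordinary of weight $\lambda$, and let $R=\pi_0(\cR)$
be the classical one. As in \cite{TU}, the starting point is the following
result of Calegari-Geraghty, Galatius-Venkatesh and Cai.

\begin{thm}[\cite{CG18,GV18,Cai21}]\label{cai}
Under $(\cH)$, and if $\zeta_p\notin F$, one has $R\cong\bbT$. The $R$-module
$\rH_\m^{q_s}$ is finite free, and
$\rH_\m^{q_s-i}\cong\rH_\m^{q_s}\otimes_R\pi_i(\cR)$ for all $i$.
\end{thm}

We regard $\cO$-modules as $R$-modules through $\theta_\pi$. Extending a
construction made in \cite[\S15]{GV18} for $\bbT=\cO$, Tilouine and Urban define
a homomorphism
\[
GV\colon\pi_1(\cR)\otimes_RK/\cO\longrightarrow
\Sel(F,(\Ad\rho_\pi)^*(1)\otimes K/\cO).
\]
Their main theorem \cite[Theorem 2]{TU} asserts that $GV$ is injective, that its
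source is divisible of corank $\ell_0$, and that its cokernel is the
Tate-Shafarevich group, which is finite and has the Fitting ideal of
$\Sel(F,\Ad\rho_\pi\otimes K/\cO)$. We prove the following, where $D_1$ denotes
the first Andr\'e-Quillen homology over $\cO$.

\begin{thm}\label{main}
Under $(\cH)$, and if $\zeta_p\notin F$, there is an exact sequence
\[
0\to D_1(\bbT,\cO)\to\pi_1(\cR)\otimes_RK/\cO\xrightarrow{\ GV\ }
\Sel(F,(\Ad\rho_\pi)^*(1)\otimes K/\cO)\to\p/\p^2\to0
\]
whose outer terms are finite. Moreover:
\begin{enumerate}
\item The source of $GV$ is isomorphic to $(K/\cO)^{\ell_0}$.
\item The cokernel of $GV$ is $\Sha^1(F,(\Ad\rho_\pi)^*(1)\otimes K/\cO)$. It is
Pontryagin dual to $\Sel(F,\Ad\rho_\pi\otimes K/\cO)$, so these two finite
modules have the same Fitting ideal.
\item The map $GV$ is injective if and only if $\bbT$ is a complete
intersection. In that case $\bbT$ is flat over $\cO$.
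\end{enumerate}
\end{thm}

It follows that \emph{some} Hecke-equivariant injection with cokernel $\Sha^1$
always exists (Corollary \ref{inj}). But for the map $GV$ itself, Theorem
\ref{main} falls short of \cite[Theorem 2]{TU} in one respect: we do not prove
injectivity in all cases. Our second result shows that this assertion is
incompatible with the conjectures $(CG)$.

\begin{thm}\label{false}
Suppose that $(CG)$ holds for $N=2$ whenever $(REI)$, $(MIN)$ and $(FL)$ do.
Then there is a triple $(F,\pi,p)$, with $N=2$ and $\mathfrak n=1$, which
satisfies $\zeta_p\notin F$ and $(\cH)$, and for which $GV$ is not injective.
\end{thm}

In \cite{TU}, injectivity is derived from Proposition 5, which is treated by
explicit cofibrant resolutions of the patched ring; we return to it in Remark
\ref{koszul}. The Fitting ideal is then obtained by counting Selmer groups
modulo every $\varpi^n$, with separate local computations in the ordinary and
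Fontaine-Laffaille cases. Our proof of Theorem \ref{main}, in Section
\ref{sectGV}, needs neither step. It reads the kernel and the cokernel off the
transitivity triangle of $\cO\to\cR\to R$, using the fact that the cotangent
complex of $R$ vanishes at $\p$. Section \ref{sectEx} serves only to prove
Theorem \ref{false}.

Several ingredients come from earlier work. With coefficients in $k$, the
comparison of $\cR$ with $\pi_0(\cR)$ is due to Galatius and Venkatesh. They
note in \cite[\S1]{GV18} that one piece of $\pi_1(\cR)$ measures the failure of
$R$ to be a complete intersection, and in \cite[Remark 1.1]{GV18} they expect
their comparison results to survive congruences only after inverting $p$. A
rational comparison has recently been proved in great generality by Molin
\cite{Mo26}. The link between $D_1(\bbT,\cO)$ and complete intersections is
familiar from Venkatesh's formula for the Wiles defect; see \cite{BKM}, with its
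appendix by Fakhruddin and Khare, and \cite{BIK}. The computation of the corank
is the one in \cite{TU}. Non-flat deformation rings for \emph{unramified}
deformation problems were constructed by Iorga \cite{Io23}, following Ozaki's
method of cyclic base changes of degree $p$. We also use such a base change, in
an automorphic setting.

\section{Notation and known results}\label{sectKnown}

In this section and the next we keep the assumptions of Theorem \ref{main} and
identify $R$ with $\bbT$. We put $M^\vee=\Hom_\cO(M,K/\cO)$.

\subsection{Cohomology and Selmer groups}
Since $\rb_\pi$ is absolutely irreducible, $\rH^\bullet_\m\otimes K$ is cuspidal
and is a semisimple Hecke module \cite[Theorem 2.4.10]{ACC}. Its $\pi$-part in
degree $q_s-i$ has dimension a fixed positive multiple of $\binom{\ell_0}{i}$
\cite{BW00}. Hence
\begin{equation}\label{BW}
R_\p=K,\qquad
\dim_K\rH_\m^{q_s-1}\otimes_RK=\ell_0\cdot\dim_K\rH_\m^{q_s}\otimes_RK .
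\end{equation}

Selmer groups for $\Ad\rho_\pi$ are defined by the local conditions of the
deformation problem, and those for $(\Ad\rho_\pi)^*(1)$ by the orthogonal
conditions. We abbreviate $\Sel^*(M)=\Sel(F,(\Ad\rho_\pi)^*(1)\otimes M)$. The
group $\Sha^1$ is the quotient of $\Sel^*(K/\cO)$ by its maximal divisible
submodule. The universal property of $R$, applied to the rings
$\cO\oplus\varpi^{-n}\cO/\cO$, gives the usual identification
\begin{equation}\label{tangent}
(\p/\p^2)^\vee=\Sel(F,\Ad\rho_\pi\otimes K/\cO).
\end{equation}

\subsection{The definition of $GV$}
The tangent complex of $\cR$ has finite dimensional cohomology in each degree.
By the noetherian case of Lurie's criterion \cite[\S6.2]{Lu04}, we may therefore
replace the pro-artinian ring $\cR$ by its homotopy limit. This is a complete
local simplicial $\cO$-algebra which represents the same functor and has the
same homotopy groups, and these are finite $R$-modules.

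Let $M=\varpi^{-n}\cO/\cO$ and $\cO_n=\cO/(\varpi^n)$. Let $L(M^\vee)$ be the
module of homotopy classes of liftings
$\Phi\colon\cR\to\cO_n\oplus M^\vee[1]$ of the map $\cR\to\cO_n$ given by
$\theta_\pi$. It is the $\rH^2$ with local conditions of
$\Ad\rho_\pi\otimes M^\vee$, so that Poitou-Tate duality gives, compatibly in
$n$,
\begin{equation}\label{PT}
L(M^\vee)^\vee=\Sel^*(M).
\end{equation}
The rule $\Phi\mapsto\pi_1(\Phi)$ is a map
$L(M^\vee)\to\Hom_R(\pi_1(\cR),M^\vee)$. Its dual is
$GV_n\colon\pi_1(\cR)\otimes_RM\to\Sel^*(M)$, and $GV=\varinjlim GV_n$. This is
the definition of \cite[Lemma 15.1]{GV18} and \cite[\S5]{TU}.

\medskip
\noindent{\bf Comment:} In the ordinary case, \cite{Cai21} and \cite{TU} compute
the tangent complex under a strong form of $(DIST)$. Beyond Theorem \ref{cai}
and the identification \eqref{PT}, without which $GV$ is not defined, we make no
use of that condition.

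\subsection{The cotangent complex}
We use the formal properties of the cotangent complex $L_{B/A}$ of a map of
simplicial rings \cite[\S25.3]{Lu18}. It commutes with localization, it is
$\Omega_{B/A}$ for a polynomial algebra, and it has a transitivity triangle.
Homotopy classes of derivations of $B$ with values in a module correspond to
homotopy classes of linear maps from $L_{B/A}$, by composition with the
universal derivation $d\colon B\to L_{B/A}$. We also use the Hurewicz theorem
\cite[Proposition 25.3.6.1]{Lu18}:

\medskip
$(Hur)$ If the cone $C$ of $A\to B$ has no homotopy in degrees $<n$, where
$n\geq1$, then neither has $L_{B/A}$, and $d$ induces an isomorphism
$\pi_n(C)\otimes_{\pi_0A}\pi_0B\cong\pi_n(L_{B/A})$.

\medskip
For a simplicial $\cO$-algebra $B$ and a $\pi_0(B)$-module $M$, we put
$D_i(B,M)=\pi_i(L_{B/\cO}\otimes^L_BM)$.

\section{Kernel and cokernel of the Galatius-Venkatesh homomorphism}
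\label{sectGV}

\begin{lem}\label{classical}
We have $D_1(R,K/\cO)\cong\p/\p^2$ and $D_2(R,K/\cO)\cong D_1(R,\cO)$, and both
modules are finite. The second vanishes if and only if $R$ is a complete
intersection, and then $R$ is flat over $\cO$.
\end{lem}

\begin{proof}
Since $R_\p=K$ is a localization of $\cO$, all the $D_i(R,K)$ vanish. Hence
$D_i(R,\cO)$ is torsion and isomorphic to $D_{i+1}(R,K/\cO)$. Write $R=P/I$,
where $P$ is the localization of $\cO[X_1,\dots,X_g]$ at
$(\varpi,X_1,\dots,X_g)$ and $\q=(X_1,\dots,X_g)$ is the preimage of $\p$. The
triangle of $\cO\to P\to R$ and $(Hur)$ for $n=1$ give an exact sequence
\[
0\to D_1(R,\cO)\to I/\q I\to\cO^g\to D_0(R,\cO)=\p/\p^2\to0 .
\]
Its outer terms are finitely generated and torsion, hence finite.

If $D_1(R,\cO)=0$, then $I/\q I\subset\cO^g$, so $I=(f_1,\dots,f_g)$ by
Nakayama's lemma. As $R/\varpi R$ is artinian, $(f_1,\dots,f_g,\varpi)$ is a
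system of parameters of the regular ring $P$, hence a regular sequence. Thus $R$
is a complete intersection and is flat over $\cO$. Conversely, if $R$ is a
complete intersection, then $I$ has $g$ generators, because $\dim R=1$. The
resulting composite $\cO^g\twoheadrightarrow I/\q I\to\cO^g$ has finite
cokernel, so it is injective, and $D_1(R,\cO)=0$.
\end{proof}

\begin{pro}\label{hurewicz}
For every $\cO$-module $M$ there is a natural exact sequence
\[
D_2(\cR,M)\to D_2(R,M)\to\pi_1(\cR)\otimes_RM\xrightarrow{\ h_M\ }
D_1(\cR,M)\to D_1(R,M)\to0 .
\]
For $M=\varpi^{-n}\cO/\cO$, resp.\ $M=K/\cO$, we have $D_1(\cR,M)=\Sel^*(M)$, and
$h_M$ is $GV_n$, resp.\ $GV$.
\end{pro}

\begin{proof}
The cone $C$ of $\cR\to R$ has no homotopy in degrees $<2$, and
$\pi_2(C)=\pi_1(\cR)$. The universal derivations map the triangle
$\cR\to R\to C$ to the transitivity triangle
\[
L_{\cR/\cO}\otimes^L_\cR R\to L_{R/\cO}\to L_{R/\cR}.
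\]
By $(Hur)$, the homotopy of $L_{R/\cR}\otimes^L_RM$ is zero in degrees $<2$ and
is $\pi_1(\cR)\otimes_RM$ in degree $2$. This gives the exact sequence, with
$h_M$ induced by $\pi_1(d)\colon\pi_1(\cR)\to\pi_1(L_{\cR/\cO})$.

Let $M=\varpi^{-n}\cO/\cO$. The second component of a lifting
$\Phi\in L(M^\vee)$ is $u\circ d$, for a unique homotopy class of maps
$u\colon L_{\cR/\cO}\to M^\vee[1]$. As $K/\cO$ is injective, these classes form
the module $D_1(\cR,M)^\vee$. So $D_1(\cR,M)=\Sel^*(M)$ by \eqref{PT}, and the
formula $\pi_1(\Phi)=\pi_1(u)\circ\pi_1(d)$ says that $GV_n=h_M$. Now pass to
the limit over $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\rb_\pi$ is absolutely irreducible over $F(\zeta_p)\neq F$, we have
$\rH^0(F,(\Ad\rho_\pi)^*(1)\otimes K/\cO)=0$. Therefore the last arrow in the
exact sequence
\[
D_2(\cR,K/\cO)\xrightarrow{\ \varpi\ }D_2(\cR,K/\cO)\to
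\Sel^*(\varpi^{-1}\cO/\cO)\to\Sel^*(K/\cO)
\]
is injective. So $D_2(\cR,K/\cO)$ is divisible, and it maps to zero in the
finite module $D_2(R,K/\cO)$. Proposition \ref{hurewicz} for $M=K/\cO$ and Lemma
\ref{classical} now give the exact sequence of the theorem, as well as (3).

By Theorem \ref{cai} for $i=1$ and by \eqref{BW}, the finitely generated
$\cO$-module $\pi_1(\cR)\otimes_R\cO$ has rank $\ell_0$. This gives (1). The
image of $GV$ is divisible and of finite index, so it is the maximal divisible
submodule. Hence the cokernel is $\Sha^1\cong\p/\p^2$, and (2) follows from
\eqref{tangent}.
\end{proof}

\begin{cor}\label{inj}
There is a $\bbT$-linear injection
$\pi_1(\cR)\otimes_RK/\cO\hookrightarrow\Sel^*(K/\cO)$ with the same image as
$GV$, hence with cokernel $\Sha^1$.
\end{cor}

\begin{proof}
Since $\Ker GV$ is finite, the source and the image of $GV$ are both isomorphic
to $(K/\cO)^{\ell_0}$. The algebra $\bbT$ acts on both through $\theta_\pi$.
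\end{proof}

\begin{rem}\label{koszul}
Proposition 5 of \cite{TU} amounts to the injectivity of every $GV_n$. The two
arguments given for it are carried out on $R_\infty\otimes^L_{S_\infty}\cO$, and
use only that $S_\infty\to R_\infty$ is a finite map of power series rings. In
that generality the statement is false. Take
\[
S_\infty=\cO[[s,t]]\to R_\infty=\cO[[x]],\qquad s\mapsto\varpi x,\quad
t\mapsto x^2 .
\]
Then $\pi_0=\cO[[x]]/(\varpi x,x^2)$, a ring which also appears in
\cite[\S2]{BIK}. The module $\pi_1$ is the first Koszul homology of
$(\varpi x,x^2)$, and it is free over $\cO$ on the cycle $(x,-\varpi)$. The
cotangent complex at $x=0$ is $\cO^2\to\cO$, $(a,b)\mapsto\varpi a$, and $d$
sends our cycle to $(0,-\varpi)$. Thus $h_k=0$, and $h_{K/\cO}$ has kernel $k$.
\end{rem}

\section{A minimal deformation ring with torsion}\label{sectEx}

Let $f$ be a normalized cuspidal eigenform of level one and weight $24$. Its
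field of coefficients is $\Q(\sqrt{144169})$. Let $E=\Q(i)$, and let $p$ be a
large prime which is split in $E$ and inert in $\Q(\sqrt{144169})$. We take
$k=\mathbb F_{p^2}$ and $\cO=W(k)$; enlarging $\cO$ afterwards does not affect
the existence of torsion in a deformation ring. By Ribet's theorem \cite{Ri75},
for $p$ large the reduction $\rb$ of $\rho_f\colon G_\Q\to\GL_2(\cO)$ has image
containing $\SL_2(k)$.

Put $V=\Ad^0\rb$, identified with its dual by the trace form. Selmer classes for
$V$ are Fontaine-Laffaille above $p$ and unramified elsewhere. A subscript $Q$
means that no condition is imposed above the primes in $Q$. The next statement
does not depend on $(CG)$.

\begin{pro}\label{torsion}
Assume $\Sel(E,V)=0$. There is a cyclic extension $F^+/\Q$ of degree $p$, split
at $p$, such that the minimal Fontaine-Laffaille deformation ring of $\rb$ over
the CM field $F=EF^+$ has nonzero $p$-torsion.
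\end{pro}

We shall choose $F^+$ ramified at two Taylor-Wiles primes, in such a way that
the deformation ring with fixed determinant is generated by four $p$-th roots of
unity. They will satisfy a first order relation which is not defined over $\Fp$,
and this will force torsion. The idea that an irrational slope obstructs
classical points goes back to Calegari and Mazur \cite{CM09}. The choice of
primes is in the style of Ramakrishna \cite{Ra99}, and Lemma \ref{field}
imitates classical genus theory.

\subsection{Two auxiliary primes}
Let $V^+=V$, and let $V^-$ be its twist by the quadratic character of $E$. The
eigenspaces of complex conjugation $c$ give a decomposition
\[
\Sel_Q(E,V)=\Sel_Q(\Q,V^+)\oplus\Sel_Q(\Q,V^-).
\]
In particular $\Sel(\Q,V^\pm)=0$. In the Greenberg-Wiles formula
\cite[Theorem 2.18]{DDT95} for $V^\pm$, the place $p$ contributes $1$
\cite[Corollary 2.4.3]{CHT08}, the real place contributes $-1$ for $V^+$ and
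$-2$ for $V^-$, and all other terms vanish. So the dual Selmer group of $V^+(1)$
is zero, and that of $V^-(1)$ is a line. We fix a cocycle $z$ spanning this
line. We also fix $\zeta_p$, which identifies $V^-(1)$ with $V$ over
$E(\zeta_p)$, and we put $e=\diag(1,-1)\in V$.

\begin{de}
Let $a\in k^\times$. A prime $q\nmid 2p$, with a chosen decomposition group
$G_q$, is \emph{of type $a$} if it splits completely in $E(\zeta_p)$, and
$\rb(\Frob_q)=\diag(2,1/2)$, and $z(\Frob_q)=ae$.
\end{de}

For such a prime, $V^\pm|_{G_q}$ is the sum of $ke$ and of two nontrivial
unramified characters. The latter have no cohomology, since $q\equiv1\pmod p$.
So a class $x\in\rH^1(\Q,V^\pm)$ localizes to $x_q\,e$ with
$x_q\in\Hom(G_q,k)$. Likewise $z$ localizes to $a\kappa e$, where
$\kappa\in\rH^1(G_q,\mu_p)$ is unramified and nonzero. The linear form
$\xi\mapsto\Tr(e^2)\langle\xi,\kappa\rangle$ on $\Hom(G_q,\Fp)$ is nonzero and
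kills unramified characters. It is therefore the evaluation at an element
$\tau_q$ of inertia, which generates the maximal pro-$p$ quotient of inertia.
With this choice, the local Tate pairing is
\begin{equation}\label{pairing}
\langle x,z\rangle_q=a\cdot x_q(\tau_q)\qquad(x\in\rH^1(\Q,V^-)).
\end{equation}
By the Poitou-Tate sequence, $x\mapsto x_q(\tau_q)$ is an isomorphism
$\Sel_{\{q\}}(\Q,V^+)\cong k$.

Fix $\omega\in k\setminus\Fp$.

\begin{lem}\label{primes}
There are distinct primes $q_1$ of type $1$ and $q_2$ of type $\omega$ such that
\begin{enumerate}
\item $p$ is a $p$-th power modulo $q_1$ and modulo $q_2$;
\item neither of $q_1,q_2$ is a $p$-th power modulo the other;
\item a generator $x_1$ of $\Sel_{\{q_1\}}(\Q,V^+)$ is locally trivial at $q_2$.
\end{enumerate}
\end{lem}

\begin{proof}
We construct $q_2$, given $q_1$. Let $\chi_1\colon G_\Q\to\Fp$ be a character of
conductor $q_1$, and let $\kappa_p,\kappa_{q_1}$ be Kummer cocycles of $p$ and
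$q_1$. Consider the cocycle
\[
\gamma=(z,\,x_1,\,(\kappa_p,\kappa_{q_1}),\,\chi_1)\colon
G_\Q\to W=V^-(1)\oplus V^+\oplus\mu_p^2\oplus\Fp .
\]
Let $\Omega$ be the compositum of $E(\zeta_p)$ and the field cut out by $\rb$.
The commutator subgroup of $\Gal(\Omega/\Q)$ is $\SL_2(k)$, and its index is
prime to $p$. This group is perfect, and $\rH^1(\SL_2(k),V)=0$
\cite[Lemma 2.48]{DDT95}. Hence $\rH^1(\Gal(\Omega/\Q),W)=0$, and restriction to
$G_\Omega$ is injective on $\rH^1(\Q,W)$.

The $\Fp[\SL_2(k)]$-module $V$ is simple, because it is absolutely irreducible
over $k$ and its traces generate $k$. The classes $\kappa_p,\kappa_{q_1}$ are
linearly independent. So the $\Fp[G_\Q]$-submodule $\gamma(G_\Omega)\subset W$
surjects onto each of the four summands. No two of them share a simple
constituent: $\mu_p\not\cong\Fp$, both are smaller than $V$, and inertia at $2$
acts trivially on $V^+$ but not on $V^-(1)$. Thus $\gamma(G_\Omega)=W$.

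Choose $\sigma\in G_{E(\zeta_p)}$ with $\rb(\sigma)=\diag(2,1/2)$. For
$g\in G_\Omega$ we have $\gamma(g\sigma)=\gamma(g)+\gamma(\sigma)$. By the
Chebotarev theorem, there are infinitely many primes $q_2$ with a Frobenius
element which lies in $G_\Omega\sigma$ and on which $\gamma$ takes the value
$(\omega e,\,0,\,(1,\zeta_p),\,1)$. These have the required properties. The
prime $q_1$ is obtained by the same argument, applied to $(z,\kappa_p)$ and the
value $(e,1)$.
\end{proof}

Put $Q=\{q_1,q_2\}$, $\tau_i=\tau_{q_i}$ and $s_i(x)=x_{q_i}(\tau_i)$. By the
Poitou-Tate sequence and \eqref{pairing}, the map $(s_1,s_2)$ induces
isomorphisms
\begin{equation}\label{SelQ}
\Sel_Q(\Q,V^+)\cong k^2,\qquad
\Sel_Q(\Q,V^-)\cong\{(s_1,s_2)\in k^2: s_1+\omega s_2=0\}.
\end{equation}
Let $x_1,x_2$ be the basis of the first space dual to $s_1,s_2$; this only
rescales the class $x_1$ of Lemma \ref{primes}. Let $x^-$ be the generator of
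the second space with $s_1(x^-)=1$.

\subsection{The field $F$}
Let $\chi_i\colon G_\Q\to\Fp$ be the character of conductor $q_i$ with
$\chi_i(\tau_i)=1$. For $t\in\Fp^\times$, let $F^+$ be the field cut out by
$\chi=\chi_1+t\chi_2$. It is totally real, totally ramified at $q_1$ and $q_2$,
and unramified elsewhere. It is split at $p$ by Lemma \ref{primes}(1). Put
$F=EF^+$ and $\Delta=\Gal(F/E)$.

Since $V^{G_F}=0$, restriction identifies $\rH^1(E,V)$ with
$\rH^1(F,V)^\Delta$. Every homomorphism $G_{q_i}\to k$ becomes unramified over
$F$, and $F/E$ is unramified outside $Q$ and split above $p$. Hence
\begin{equation}\label{res}
\Sel_Q(E,V)\cong\Sel(F,V)^\Delta .
\end{equation}

\begin{lem}\label{field}
One can choose $t$ so that the localization map
$\Sel(F,V)\to\bigoplus_{w\mid q_1q_2}\rH^1(F_w,V)$ is injective.
\end{lem}

\begin{proof}
Let $\phi_i\in G_{q_i}$ be a lift of Frobenius with $\chi_i(\phi_i)=0$, and put
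$u_i(x)=x_{q_i}(\phi_i)$. By Lemma \ref{primes}(2), the elements
$b_1=\chi_2(\phi_1)$ and $b_2=\chi_1(\phi_2)$ are nonzero. Choose $t$ such that
\[
tb_1\neq u_1(x_1),\qquad tb_1\neq u_1(x^-),\qquad t^{-1}b_2\neq u_2(x_2).
\]
This excludes at most three values.

The kernel of the localization map is stable under
$\Gal(F/\Q)=\Delta\times\langle c\rangle$. If it is nonzero, it contains a
nonzero eigenvector of $c$ fixed by the $p$-group $\Delta$. By \eqref{res}, this
vector comes from a class $x\in\Sel_Q(\Q,V^\pm)$. Each $x_{q_i}$ vanishes on the
kernel of $\chi|_{G_{q_i}}$, so it is a multiple of $\chi|_{G_{q_i}}$. Thus
\[
u_1(x)=tb_1\,s_1(x),\qquad u_2(x)=t^{-1}b_2\,s_2(x).
\]
If $x\in kx^-$, the first equation gives $x=0$. If $x=\alpha_1x_1+\alpha_2x_2$,
the second equation and Lemma \ref{primes}(3) give $\alpha_2=0$, and then the
first gives $\alpha_1=0$. This is a contradiction.
\end{proof}

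\subsection{The deformation ring over $F$}
Fix $t$ as in Lemma \ref{field}. Let $R$ be the minimal Fontaine-Laffaille
deformation ring of $\rb|_{G_F}$. Let $A$ be its quotient on which the
determinant is $\det\rho_f$, with universal deformation $\rho_A$. The tangent
space of $A$ is $\Sel(F,V)$.

\begin{lem}\label{descent}
The representation $\rho_A$ extends to a lifting
$\widetilde\rho\colon G_E\to\GL_2(A)$ of $\rb|_{G_E}$ with determinant
$\det\rho_f$. Such an extension is unique, and remains so after any
specialization of $A$.
\end{lem}

\begin{proof}
Let $w\mid q_1q_2$. The eigenvalues of $\rb(\Frob_w)$ are $2$ and $1/2$. A
tangent vector deforms them to $2(1+\xi\varepsilon)$ and
$\frac12(1-\xi\varepsilon)$, where $\xi\in k$ vanishes exactly when the vector
is locally trivial at $w$. It thus changes the trace by
$\frac32\xi\varepsilon$. By Lemma \ref{field}, the elements
$\Tr\rho_A(\Frob_w)$, for $w\mid q_1q_2$, generate $A$ as a topological
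$\cO$-algebra.

Let $g\in G_E$. The deformation
$h\mapsto\rho_f(g)^{-1}\rho_A(ghg^{-1})\rho_f(g)$ defines an endomorphism of $A$
which sends $\Tr\rho_A(h)$ to $\Tr\rho_A(ghg^{-1})$. The places $w$ are totally
ramified over $E$, so $g$ fixes them, and this endomorphism is the identity.
Hence there is a lift $\widetilde\rho(g)\in\GL_2(A)$ of $\rb(g)$ such that
\[
\widetilde\rho(g)\rho_A(h)\widetilde\rho(g)^{-1}=\rho_A(ghg^{-1})
\qquad(h\in G_F).
\]
By Schur's lemma it is unique up to $1+\m_A$. Squaring is bijective on this
group, so exactly one choice has determinant $\det\rho_f(g)$. By uniqueness,
$\widetilde\rho$ is a homomorphism extending $\rho_A$. The uniqueness argument
applies equally to any specialization.
\end{proof}

\begin{proof}[Proof of Proposition \ref{torsion}]
At a Taylor-Wiles prime, every lifting of the local residual representation is a
sum of two characters \cite[Lemma 2.44]{DDT95}. Apply this to the
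representations $h\mapsto\widetilde\rho(h)$ and
$h\mapsto\widetilde\rho(chc^{-1})$ of $G_{q_i}$. Let $\psi_i$ and $\psi_i'$ be
the respective characters whose reduction sends Frobenius to $2$, and put
\[
y_i=\psi_i(\tau_i)-1,\qquad y_i'=\psi_i'(\tau_i)-1\qquad(i=1,2).
\]
Since $\tau_i^p\in G_F$ and $\rho_A$ is unramified above $q_i$, we have
$(1+y_i)^p=(1+y_i')^p=1$.

By Lemma \ref{descent} every tangent vector of $A$ extends to $G_E$. So by
\eqref{res} the tangent space is $\Sel_Q(\Q,V^+)\oplus\Sel_Q(\Q,V^-)$. A vector
$x\in\Sel_Q(\Q,V^\pm)$ takes the value $s_i(x)$ on $y_i$ and the value
$\pm s_i(x)$ on $y_i'$. We draw three consequences from \eqref{SelQ}.

(a) No nonzero tangent vector kills all of $y_1,y_1',y_2,y_2'$. So these
elements generate $A$, which is therefore a quotient of the group ring
$\cO[(\Z/p\Z)^4]$. In particular $A[1/p]$ is a product of finite extensions of
$K$. Let $\fa$ be the ideal generated by the four elements. They vanish at the
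point defined by $\rho_f$, so $A=\cO\oplus\fa$.

(b) We have $y_1-y_1'\neq0$, because $x^-$ takes the value $2$ on it.

(c) Let $\widetilde\omega\in\cO$ lift $\omega$. Every tangent vector kills
$(y_1-y_1')+\widetilde\omega(y_2-y_2')$. Hence
\[
(y_1-y_1')+\widetilde\omega(y_2-y_2')\in(pA+\m_A^2)\cap\fa=p\fa+\fa^2 .
\]

Now let $A\to\overline K$ be any $\cO$-algebra homomorphism. It sends $y_i$ and
$y_i'$ to $\zeta_p^{n_i}-1$ and $\zeta_p^{n_i'}-1$, for some $n_i,n_i'\in\Fp$.
Its image lies in $\cO[\zeta_p]$, which has uniformizer $\zeta_p-1$ and residue
field $k$. Reading (c) modulo $(\zeta_p-1)^2$, we find
\[
(n_1-n_1')+\omega(n_2-n_2')=0\quad\text{in }k .
\]
As $\omega\notin\Fp$, this forces $n_1=n_1'$. By (a), the element $y_1-y_1'$
vanishes in $A[1/p]$. By (b), it is a nonzero torsion element of $A$.

Finally, the determinant of the universal deformation over $R$ is the product of
$\det\rho_f$ and an everywhere unramified character with values in $1+\m_R$. (At
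$p$, this is because the local Fontaine-Laffaille lifting ring is a power series
ring over $\cO$ \cite[\S2.4.1]{CHT08}, whose points in characteristic zero are
crystalline with the weights of $\rho_f$.) Twisting by the inverse square root
of this character defines a section $A\to R$ of $R\to A$. So $R$ has nonzero
$p$-torsion too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{false}]
Let $F'$ be $E$, or one of the fields $F$ above. The base change of $f$ to $F'$
exists \cite{La80}, and has level one and weight $(22,0)$. Since $F'(\zeta_p)$
is abelian over $\Q$, the group $\rb(G_{F'(\zeta_p)})$ contains the perfect
group $\SL_2(k)$. So the base change is cuspidal and satisfies $(REI)$.
Condition $(MIN)$ is empty. Since $p$ is large and splits completely in $F'$,
condition $(FL)$ holds and $\zeta_p\notin F'$. By assumption, $(\cH)$ then holds
over $F'$.

We first take $F'=E$ and argue as in \cite{CGH}. The cohomology of the Bianchi
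orbifold of level one and weight $(22,0)$ is finitely generated over
$\Z[i][1/6]$. For $p$ large it has no $p$-torsion, and its finitely many
eigensystems in characteristic zero remain distinct modulo each prime above $p$.
The localized Hecke algebra is then flat with generic fibre $K$, so it equals
$\cO$. By Theorem \ref{cai} the deformation ring over $E$ is $\cO$, whence
$\Sel(E,V)=0$.

Now let $F$ be given by Proposition \ref{torsion}, and let $\pi$ be the base
change of $f$ to $F$. Then $\bbT\cong R$ is not flat over $\cO$. By Theorem
\ref{main}(3), $GV$ is not injective.
\end{proof}

\begin{thebibliography}{DDT95}

\bibitem[ACC+]{ACC} P.~Allen, F.~Calegari, A.~Caraiani, T.~Gee, D.~Helm,
B.~Le~Hung, J.~Newton, P.~Scholze, R.~Taylor, J.~Thorne, \emph{Potential
automorphy over CM fields}, Ann. of Math. 197 (2023).

\bibitem[BKM]{BKM} G.~B\"ockle, C.~Khare, J.~Manning, \emph{Wiles defect of
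Hecke algebras via local-global arguments}, with an appendix by N.~Fakhruddin
and C.~Khare, arXiv:2108.09729.

\bibitem[BW00]{BW00} A.~Borel, N.~Wallach, \emph{Continuous cohomology, discrete
subgroups, and representations of reductive groups}, 2nd ed., AMS, 2000.

\bibitem[BIK]{BIK} S.~Brochard, S.~Iyengar, C.~Khare, \emph{Wiles defect for
modules and criteria for freeness}, arXiv:2107.06759.

\bibitem[Cai21]{Cai21} Y.~Cai, \emph{Derived deformation rings allowing
congruences}, arXiv:2108.13135.

\bibitem[CG18]{CG18} F.~Calegari, D.~Geraghty, \emph{Modularity lifting beyond
the Taylor-Wiles method}, Invent. Math. 211 (2018).

\bibitem[CGH]{CGH} F.~Calegari, D.~Geraghty, M.~Harris, \emph{Bloch-Kato
conjectures for automorphic motives}, arXiv:1907.08694.

\bibitem[CM09]{CM09} F.~Calegari, B.~Mazur, \emph{Nearly ordinary Galois
deformations over arbitrary number fields}, J. Inst. Math. Jussieu 8 (2009).

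\bibitem[CHT08]{CHT08} L.~Clozel, M.~Harris, R.~Taylor, \emph{Automorphy for
some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math.
IH\'ES 108 (2008).

\bibitem[DDT95]{DDT95} H.~Darmon, F.~Diamond, R.~Taylor, \emph{Fermat's Last
Theorem}, Current Developments in Mathematics 1995, International Press.

\bibitem[GV18]{GV18} S.~Galatius, A.~Venkatesh, \emph{Derived Galois deformation
rings}, Adv. Math. 327 (2018).

\bibitem[Io23]{Io23} A.~Iorga, \emph{Murphy's law for Galois deformation rings},
arXiv:2310.07105.

\bibitem[La80]{La80} R.~Langlands, \emph{Base change for $\GL(2)$}, Ann. of
Math. Studies 96, 1980.

\bibitem[Lu04]{Lu04} J.~Lurie, \emph{Derived algebraic geometry}, thesis, MIT,
2004.

\bibitem[Lu18]{Lu18} J.~Lurie, \emph{Spectral algebraic geometry}, book draft,
2018.

\bibitem[Mo26]{Mo26} D.~Molin, \emph{On derived Galois deformation rings in
characteristic $0$ and a conjecture of Venkatesh}, arXiv:2611.28988.

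\bibitem[Ra99]{Ra99} R.~Ramakrishna, \emph{Lifting Galois representations},
Invent. Math. 138 (1999).

\bibitem[Ri75]{Ri75} K.~Ribet, \emph{On $l$-adic representations attached to
modular forms}, Invent. Math. 28 (1975).

\bibitem[TU]{TU} J.~Tilouine, E.~Urban, \emph{On the cohomology of $\GL(N)$ and
adjoint Selmer groups}, arXiv:2101.07740. References are to the version dated
March 24, 2023.

\end{thebibliography}

\end{document}
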